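\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A Pach--Sharir bound for M\"obius transformations in $\mathbb F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $m$ points and $n$ M\"obius transformations over a field of characteristic $p$ have $O(m^{3/5}n^{4/5}+m+n+mn/p)$ incidences, with no restriction on $m$ or $n$. This improves a theorem of Warren and Wheeler, and also the stronger bound which their method gives when combined with Lewko's point--line theorem. Over prime fields the main term cannot be replaced by a better monomial. For very rich transformations in a Cartesian product we go further, and obtain the sharp Szemer\'edi--Trotter bound.
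\end{abstract}

\section{Introduction}

This paper concerns incidences between points and M\"obius transformations over a field $\F$ of characteristic $p$, the main case being $\F=\F_p$. In characteristic zero we put $p=\infty$. By a \emph{transformation} we mean an element of $PGL_2(\F)$, acting on the projective line by
$$f(x)=\frac{ax+b}{cx+d},\qquad ad-bc\neq 0.$$
A point $(x,y)$ lies on $f$ if $y=f(x)$. Two distinct transformations have at most two points in common. For finite sets $P$ of points and $T$ of transformations (or other curves), $I(P,T)$ counts the pairs $(q,f)\in P\times T$ with $q$ on $f$. A transformation is \emph{$k$-rich} if at least $k$ points of $P$ lie on it, and $T_k$ denotes the set of all $k$-rich transformations.

Over the reals, the theorem of Pach and Sharir \cite{PS} gives\footnote{Both $X\ll Y$ and $Y\gg X$ mean that $X=O(Y)$, with an absolute implied constant.} $I(P,T)\ll |P|^{3/5}|T|^{4/5}+|P|+|T|$, and Sharir and Solomon \cite{SS} give a further improvement. Over $\mathbb C$, Solymosi and Tardos \cite{SoT} proved the Pach--Sharir bound for $P=A\times A$, and Sheffer, Szab\'o and Zahl \cite{SSZ} proved it for all $P$ with an $\varepsilon$ loss in the exponent.

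Over $\F_p$, following work of Bourgain \cite{B} and of Rudnev and Wheeler \cite{RW} on Cartesian products, Warren and Wheeler \cite{WW} treated arbitrary point sets.

\begin{theorem}[Warren--Wheeler]\label{ww}
If $P\subseteq\F_p^2$ and $|P|\le p^{15/13}$, then
$$I(P,T)\ll |P|^{15/19}|T|^{15/19}+|P|^{23/19}|T|^{4/19}+|T|.$$
If $|P|\le p^{15/26}$ and $k\ge3$, then $|T_k|\ll |P|^{15/4}k^{-19/4}+|P|^2k^{-2}$.
\end{theorem}

Their proof turns the transformations through one point into lines, and then uses a point--line bound. The sharp point--line bound was recently found by Lewko \cite{L} and, over prime fields, independently by Miao and Xie \cite{MX}.

\begin{theorem}[Lewko]\label{lewko}
For finite sets $P$ of points and $L$ of lines in $\F^2$,
$$I(P,L)\ll |P|^{2/3}|L|^{2/3}+|P|+|L|+|P||L|/p.$$
\end{theorem}

With this input the Warren--Wheeler argument gives
\begin{equation}\label{old}
I(P,T)\ll |P|^{3/4}|T|^{3/4}+|P||T|^{1/2}+|T|+\frac{|P||T|}{p},
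\qquad |T_k|\ll\frac{|P|^3}{k^4}+\frac{|P|^2}{k^2},
\end{equation}
the latter for $k$ above a large multiple of $1+|P|/p$. This was carried out for $P=A\times A$ by Yao Zhi \cite[Lemma 2.1]{Z}, and \eqref{old} is the best earlier bound that we know for arbitrary small sets. Le Quang-Ham \cite{Ham} has extended Theorem \ref{lewko} to two-parameter families of curves. Here we treat the full three-parameter family of transformations directly.

\subsection{Incidence Results}

Our main result is that the Pach--Sharir bound holds in every field, with the same correction term as for lines.

\begin{theorem}\label{main}
For every finite set $P\subseteq\F^2$ and every finite set $T$ of M\"obius transformations,
$$I(P,T)\ll |P|^{3/5}|T|^{4/5}+|P|+|T|+\frac{|P||T|}{p}.$$
Moreover, if $k\ge\max\{3,200|P|/p\}$, then
$$|T_k|\ll \frac{|P|^3}{k^5}+\frac{|P|}{k}.$$
\end{theorem}

Since $|T_3|\le|P|^3$, the second bound holds for all $k\ge3$ when $|P|\le p$. Theorem \ref{main} implies both Theorem \ref{ww} and \eqref{old}, and it has the error term $|P|$ that Warren and Wheeler expected. When $|P|=|T|=N\le p^{5/3}$ it gives $O(N^{7/5})$ incidences. The corresponding exponents in Theorem \ref{ww} and \eqref{old} are $30/19$ and $3/2$, and $3/2$ already follows from Cauchy--Schwarz, because two transformations share at most two points.

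The term $|P||T|/p$ is needed, as random sets over $\F_p$ show. The main term is optimal in the following sense.

\begin{proposition}\label{optimal}
Let $\alpha,\beta\ge0$, and suppose that $I(P,T)\ll|P|^\alpha|T|^\beta+|P|+|T|+|P||T|/p$ holds over all prime fields. Then $2\alpha+\beta\ge2$ and $\alpha+3\beta\ge3$. Consequently
$$|P|^\alpha|T|^\beta\ge|P|^{3/5}|T|^{4/5}\qquad\text{whenever } |P|^{1/2}\le|T|\le|P|^3.$$
\end{proposition}

Outside this range our main term is at most $|P|+|T|$. The proposition does not say that Theorem \ref{main} is attained for each pair of sizes. For $|P|=|T|=N\le p$, for example, we leave a gap between $N^{4/3}$ and $N^{7/5}$. One may hope that transformations obey essentially the same bound as lines. We do not prove this in general, but we do prove it for very rich transformations in a Cartesian product.

\begin{theorem}\label{grid}
There is an absolute constant $C$ with the following property. Let $A,B\subseteq\F_p$ have size $N$, and let $1\le k\le N$ satisfy $(2N/k)^C\le\min\{N,p/N\}$. Then, with respect to $A\times B$,
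$$|T_k|\ll \frac{N^4}{k^3}.$$
\end{theorem}

For $N\le p^{1/2}$ this covers all $k\ge2N^{1-1/C}$, and saves a factor $(N/k)^2$ over the Solymosi--Tardos bound $N^6/k^5$. It is sharp throughout its range when $k\le N/2$: the grid $\{1,\dots,N\}^2$ has $\gg N^4/k^3$ lines which are $k$-rich and have slope $u/v$ with $1\le u\le v\le N/(2k)$, and these remain distinct modulo $p$.

\subsection{Applications}

The first application is to circles, for which Mohammadi, Pham and Warren \cite{MPW} gave an analogue of Theorem \ref{ww}.

\begin{corollary}\label{circles}
Let $p$ be odd. Then $m$ points and $n$ circles $(x-a)^2+(y-b)^2=r$, $r\ne0$, in $\F_p^2$ have $O(m^{3/5}n^{4/5}+m+n+mn/p)$ incidences.
\end{corollary}

Next we improve the four-variable expander of \cite{WW}, where the exponent is $4/3$ for $|A|\le p^{1/2}$.

\begin{corollary}\label{expander}
For every $A\subseteq\F_p$ with $|A|\ge2$,
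$$\left|\left\{\frac{ab+c}{b+d}:a,b,c,d\in A,\ b+d\ne0\right\}\right|\gg\min\{|A|^{5/3},p\}.$$
\end{corollary}

The last application counts projective copies of a pattern. The bound in \cite{WW} is $O(|A|^3/|S|)$, under the hypothesis $|S|^3|A|^2\le p^2$.

\begin{corollary}\label{copies}
Let $A,S\subseteq\F_p$ with $|S|\ge3$ and $|A|\le p/200$. Then $O(|A|^3/|S|^2)$ subsets of $A$ are images of $S$ under a M\"obius transformation.
\end{corollary}

\section{Proof of Theorem \ref{main}}

We first describe the plan. Each transformation is lifted to a curve in four-dimensional space, and we find a polynomial vanishing on the lifts of all the rich transformations. For each irreducible factor we then find a second polynomial, coprime to it, which vanishes on the same rich lifts. This is done by differentiating along the lifts or, if that fails, by interpolating again. The lifting, the use of two separate degrees and the differentiation are modelled on the proofs of Theorem \ref{lewko}, most closely on that of Miao and Xie as explained by Yu \cite{Y}. Similar interpolation occurs in list decoding \cite{BCPZZ}.

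For lines, two coprime polynomials cut out a curve, and B\'ezout's theorem ends the proof. For us they cut out a surface, possibly with high multiplicity, and the main work is to count the lifts on that surface. This is Lemma \ref{count}.

\subsection{Lifting}

Fix $P$ and $k\ge3$. We may assume that $\F$ is algebraically closed. As $T_k$ is finite, we can choose $\xi$ which is not an abscissa of $P$, and $\eta$ which is not an ordinate of $P$, with $f(\xi)\ne\eta$ for all $f\in T_k$. Change the two coordinates by transformations sending $\xi$ and $\eta$ to infinity. Then $P$ remains in $\F^2$, and each $f\in T_k$ has an equation
$$xy-ay-bx=c,\qquad\text{that is,}\qquad (x-a)(y-b)=c+ab\neq0.$$
We identify $f$ with the point $(a,b,c)$ of $U=\{c+ab\ne0\}\subseteq\F^3$. For fixed $q=(x,y)$ the same equation defines a plane $\Pi_q\subseteq\F^3$, and $q$ lies on $f$ exactly when $f\in\Pi_q$.

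Define $\pi:\F^4\to\F^3$ by $\pi(x,y,a,b)=(a,b,xy-ay-bx)$, and call $\Gamma_f=\pi^{-1}(f)$ the \emph{lift} of $f\in U$. Put $u=x-a$ and $v=y-b$. The open set $\Omega=\pi^{-1}(U)=\{uv\ne0\}$ is isomorphic to $U\times\F^*$ via $(\pi,u)$. In particular each lift is an irreducible curve, parametrised by $u\in\F^*$.

Let $R(D,d)$ be the space of polynomials in $\F[x,y,a,b]$ of degree at most $D$ in $(x,y)$ and at most $d$ in $(a,b)$. Its dimension is $\binom{D+2}{2}\binom{d+2}{2}$. The restriction of $F\in R(D,d)$ to a lift is a Laurent polynomial in $u$ with exponents in $[-D,D]$. If $Q\in\F[a,b,c]$ has degree $e$ and leading form $Q_e$, then $Q\circ\pi$ has degree exactly $e$ in $(a,b)$, because $Q_e(a,b,-ay-bx)\ne0$.

We shall use the derivation
$$\delta=(x-a)\frac{\partial}{\partial x}-(y-b)\frac{\partial}{\partial y},$$
which maps $R(D,d)$ into $R(D,d+1)$. On each lift it acts as $u\,d/du$, so if $F$ vanishes on a lift then so does $\delta F$. The characteristic enters the argument only through the next lemma.

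\begin{lemma}\label{descent}
Let $F\in R(D,d)$, where $2D<p$.
\begin{enumerate}
\item[(i)] If $z\in\Omega$ and $\delta^iF(z)=0$ for all $i\ge0$, then $F$ vanishes on the lift through $z$.
\item[(ii)] If $F$ is irreducible, divides $\delta F$, and has a zero in $\Omega$, then $F=Q\circ\pi$ for an irreducible polynomial $Q$ of degree at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates $(u,v,a,b)$, write $F=\sum_{|j|\le D}F_j$, where $F_j$ collects the monomials in which the exponent of $u$ minus that of $v$ equals $j$. Then $\delta^iF=\sum_j j^iF_j$. The integers $-D,\dots,D$ are distinct in $\F$, so by Vandermonde each $F_j$ is a linear combination of the $\delta^iF$.

In (i) it follows that $F_j(z)=0$ for every $j$. On the lift through $z$, $F_j$ is a constant multiple of $u^j$, so it vanishes there identically.

In (ii), $F$ divides every $\delta^iF$, hence every $F_j$. The total degree of $F_j$ is at most that of $F$, so $F=F_j$ for some $j$. If $j\ne0$, then $u$ or $v$ divides $F$. Being irreducible, $F$ is then a scalar multiple of $u$ or $v$, and has no zero in $\Omega$. So $j=0$, and $F$ is a polynomial in $a$, $b$ and $uv$. Thus $F=Q\circ\pi$. Here $Q$ is irreducible because $F$ is, and $\deg Q$ is the degree of $F$ in $(a,b)$.
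\end{proof}

\subsection{Interpolation}

\begin{lemma}\label{interpolate}
Let $m=|P|$, and let the positive integers $D,d$ satisfy
\begin{equation}\label{parameters}
(D+1)^2>12md,\qquad (k-1)d>2D.
\end{equation}
\begin{enumerate}
\item[(i)] Some non-zero $F\in R(D,d)$ vanishes on $\Gamma_f$ for all $f\in T_k$.
\item[(ii)] Let $Q\in\F[a,b,c]$ be irreducible of degree $e\le d$. Then some $F\in R(D,d)$, not divisible by $Q\circ\pi$, vanishes on $\Gamma_f$ for all $f\in T_k$ with $Q(f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q=(x_0,y_0)\in P$ and $F\in R(D,d)$, consider the formal expansion
$$F\Big(x_0+(x_0-a)\sigma,\ y_0-(y_0-b)\frac{\sigma}{1+\sigma},\ a,\ b\Big)=\sum_{j\ge0}F_{q,j}(a,b)\,\sigma^j.$$
In the first two arguments every occurrence of $a$ or $b$ comes with a factor $\sigma$. Hence $\deg F_{q,j}\le d+j$, which is at most $2d-1$ for $j<d$.

The substitution says that $u=(x_0-a)(1+\sigma)$ and $v=(y_0-b)/(1+\sigma)$. So if $f=(a,b,c)\in U$ passes through $q$, the series is the expansion of $F|_{\Gamma_f}$ in a local parameter at $u=x_0-a$. Suppose that, for $k-1$ points $q$ of $f$, we have $F_{q,j}(a,b)=0$ for all $j<d$. Then $F|_{\Gamma_f}$ has more than $2D$ zeros in $\F^*$, counted with multiplicity, and so it is zero.

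For (i), we require $F_{q,j}=0$ for all $q\in P$ and $j<d$. The number of linear conditions is at most
$$md\binom{2d+1}{2}\le3md^3<\frac{(D+1)^2d^2}{4}\le\dim R(D,d),$$
so there is a non-zero solution.

For (ii), put $Q_q(a,b)=Q(a,b,x_0y_0-ay_0-bx_0)$. This is the zero polynomial only if $Q$ defines the plane $\Pi_q$, which happens for at most one $q$. At every other $q\in P$ we require that $Q_q$ divides $F_{q,j}$ for all $j<d$. If $f=(a,b,c)$ passes through $q$ and $Q(f)=0$, then $Q_q(a,b)=0$. So these conditions force the vanishing that we want.

Among polynomials in $(a,b)$ of degree at most $2d-1$, the multiples of a non-zero $Q_q$ have codimension at most $\binom{2d+1}2-\binom{2d+1-e}2\le2de$. We have therefore imposed at most $2md^2e$ linear conditions. On the other hand, the multiples of $Q\circ\pi$ in $R(D,d)$ lie in $(Q\circ\pi)R(D,d-e)$, so their codimension is at least
$$\binom{D+2}{2}\left(\binom{d+2}{2}-\binom{d-e+2}{2}\right)\ge\frac{(D+1)^2de}{4}>3md^2e.$$
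Hence some solution is not a multiple of $Q\circ\pi$.
\end{proof}

\subsection{Counting lifts on a surface}

We use B\'ezout's theorem in $\Pb^2\times\Pb^2$, see \cite[Chapter 8]{F}. The comparison of orders of vanishing with lengths in the second case below is a device from zero estimates in transcendence theory, as in \cite{Ph}.

\begin{lemma}\label{count}
Let $F_1\in R(D_1,d_1)$ and $F_2\in R(D_2,d_2)$ be non-zero and coprime, where $D_1\le D_2$, $d_1\le d_2$ and $2D_2<p$. Among the $f\in U$ such that both polynomials vanish on $\Gamma_f$, all but at most
$$D_2d_1d_2+(d_2+1)(D_1d_2+D_2d_1)$$
lie on a union of irreducible curves in $\F^3$ of total degree at most $d_1d_2$.
\end{lemma}

\begin{proof}
Each lift in question lies on an irreducible component $V$ of $\{F_1=F_2=0\}$ which meets $\Omega$. Every such $V$ is a surface. Let $\mathcal O$ be the local ring of affine $4$-space at the generic point of $V$, let $\mathfrak m$ be its maximal ideal, and let $\mu_V$ be the length of $\mathcal O/(F_1,F_2)$. This is the intersection multiplicity along $V$.

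Embed $\F^4$ in $\Pb^2\times\Pb^2$, and let $h$ and $\ell$ be the hyperplane classes of the $(x,y)$ and $(a,b)$ factors. Thus $h^3=\ell^3=0$ and $h^2\ell^2=1$. Put
$$\alpha_V=h^2\cdot\overline V,\qquad \beta_V=h\ell\cdot\overline V.$$
Homogenised to their exact bidegrees, $F_1$ and $F_2$ have no common factor. Their intersection cycle is $\sum\mu_V\overline V$ plus an effective cycle, and products of $h$ and $\ell$ are non-negative on effective cycles. Multiplying by $h^2$ and by $h\ell$ gives
\begin{equation}\label{bezout}
\sum_V\mu_V\alpha_V\le d_1d_2,\qquad \sum_V\mu_V\beta_V\le D_1d_2+D_2d_1.
\end{equation}

\emph{Case 1: all the polynomials $\delta^iF_1$ and $\delta^iF_2$ vanish on $V$.} Let $Y$ be the closure of $\pi(V\cap\Omega)$. By Lemma \ref{descent}(i), $F_1$ and $F_2$ vanish on $\pi^{-1}(Y\cap U)\cong(Y\cap U)\times\F^*$. This variety is irreducible and contains $V\cap\Omega$. Since $V$ is a component, the two are equal. So $Y$ is a curve, and it contains every $f$ with $\Gamma_f\subseteq V$.

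We claim that $\deg Y\le\alpha_V$. Since $1,x,y,xy$ are linearly independent, no point of $\Pb^3$ lies on the closures of all the planes $\Pi_q$. A generic such plane therefore avoids the finitely many points of the projective closure of $Y$ outside $U$. It thus meets $Y\cap U$ in a scheme of length $\deg Y$. This scheme is isomorphic, via $\pi$, to the fibre of $V\cap\Omega$ over $(x,y)=q$. The generic fibre of $\overline V$ over the first factor $\Pb^2$ has length $\alpha_V$, which proves the claim. By \eqref{bezout}, the curves arising in Case 1 have total degree at most $d_1d_2$.

\emph{Case 2: some $\delta^tF_\nu$, with $\nu\in\{1,2\}$, does not vanish on $V$.} Choose $t$ and $\nu$ with $t$ minimal. We claim that $t\le\mu_V$. Extend $\delta$ to $\mathcal O$, and put
$$J_i=\{G\in\mathcal O:\delta^jG\in\mathfrak m\text{ for all }0\le j<i\}.$$
These are ideals by the Leibniz rule. By minimality, $F_1,F_2\in J_t$, and $\delta^{t-i}F_\nu\in J_i\setminus J_{i+1}$ for $0\le i<t$. Hence
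$$\mathcal O=J_0\supsetneq J_1\supsetneq\dots\supsetneq J_t\supseteq(F_1,F_2),$$
and the claim follows.

The polynomial $\delta^tF_\nu\in R(D_2,d_2+t)$ vanishes on every lift contained in $V$, but not on $V$. Homogenised to bidegree $(D_2,d_2+t)$, it cuts out an effective one-dimensional cycle on $\overline V$. The closures of these lifts are distinct components of the cycle, each of positive degree against $h$. Their number is therefore at most
$$h\cdot\big(D_2h+(d_2+t)\ell\big)\cdot\overline V=D_2\alpha_V+(d_2+t)\beta_V\le\mu_V\big(D_2\alpha_V+(d_2+1)\beta_V\big).$$
Summing over $V$ and using \eqref{bezout} completes the proof.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=|P|$. We first bound $|T_k|$. Since $|T_3|\le m^3$, we may take $k$ to be an integer with $k\ge4$.

Suppose that $k\ge2\sqrt m$, and let $t=\lceil2m/k\rceil$. Any $t$ distinct $k$-rich transformations would cover at least $tk-t(t-1)>tk/2\ge m$ points of $P$. Hence, with no condition on $p$,
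\begin{equation}\label{veryrich}
|T_k|<2m/k\qquad\text{for }k\ge2\sqrt m.
\end{equation}

Now let $k<2\sqrt m$, and choose
$$d=\lceil200m/k^2\rceil\le204m/k^2,\qquad D=\lfloor kd/4\rfloor\le51m/k.$$
Then $(D+1)^2>k^2d^2/16>12md$ and $2D\le kd/2<(k-1)d$, so \eqref{parameters} holds. Also $2D<p$, because $k\ge200m/p$.

Take $F$ from Lemma \ref{interpolate}(i). For each $f\in T_k$, some irreducible factor of $F$ vanishes on $\Gamma_f$. Let $G_1,\dots,G_s$ be the distinct factors which occur in this way, and let $(D_i,d_i)$ be their exact bidegrees. Then $\sum D_i\le D$ and $\sum d_i\le d$.

For each $i$ there is $G_i'\in R(D,d+1)$, not divisible by $G_i$, which vanishes on every $\Gamma_f$, $f\in T_k$, on which $G_i$ vanishes. Indeed, if $G_i\nmid\delta G_i$ we take $G_i'=\delta G_i$. Otherwise $G_i=Q\circ\pi$ by Lemma \ref{descent}(ii), and Lemma \ref{interpolate}(ii) supplies $G_i'$.

Apply Lemma \ref{count} to each pair $(G_i,G_i')$. We find that $T_k$ lies on a union of curves of total degree at most $d(d+1)$, apart from at most
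$$\sum_i\Big(Dd_i(d+1)+(d+2)\big(D_i(d+1)+Dd_i\big)\Big)\ll Dd^2$$
exceptions.

Let $Y$ be one of these irreducible curves. If $|T_k\cap Y|\ge2$, then at most two planes $\Pi_q$ contain $Y$, and every other $\Pi_q$ meets it in at most $\deg Y$ points. Thus $(k-2)|T_k\cap Y|\le m\deg Y$, and so $|T_k\cap Y|\le(2m/k)\deg Y$. The last bound is also true if $|T_k\cap Y|\le1$. Altogether,
\begin{equation}\label{middle}
|T_k|\ll Dd^2+\frac mk\,d^2\ll\frac{m^3}{k^5}.
\end{equation}
With \eqref{veryrich}, this proves the second assertion.

For the first, let $n=|T|\ge1$ and $\Delta=\max\{3,200m/p,(m^3/n)^{1/5}\}$. Transformations with fewer than $\Delta$ points contribute at most $\Delta n$ incidences. By \eqref{middle}, those with at least $\Delta$ but fewer than $2\sqrt m$ points contribute
$$\ll\sum_{j\ge0}2^j\Delta\,\frac{m^3}{(2^j\Delta)^5}\ll\frac{m^3}{\Delta^4}\le m^{3/5}n^{4/5}.$$
By \eqref{veryrich} there remain $t\le\sqrt m$ transformations. Any two share at most two points, so they contribute at most $m+t(t-1)\le2m$. Adding the three contributions gives the result.
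\end{proof}

\begin{proof}[Proof of Proposition \ref{optimal}]
Fix an integer $r$ which is large compared with the implied constant.

First take $P=\{1,\dots,N\}\times\{1,\dots,2rN\}$ and $p>|P|$. Let $T$ consist of the lines $y=ax+b$ with $1\le a\le r$ and $1\le b\le rN$. Then $I(P,T)=r^2N^2=r|P|/2$. If $2\alpha+\beta<2$, the four terms of the assumed bound sum to $(1+o(1))|P|$ as $N\to\infty$, a contradiction.

Next let $p\to\infty$, let $A=\{1,\dots,r\}$, and let $B$ be a random subset of $\F_p$ of size $\lfloor p/r\rfloor$. There are $(1+o(1))p^3$ transformations without a pole in $A$, and each maps $A$ into $B$ with probability $(1+o(1))r^{-r}$. So for some $B$, the set $T$ of transformations mapping $A$ into $B$ has size at least $(1+o(1))r^{-r}p^3$. With $P=A\times B$ we have $|P|\le p$ and $I(P,T)=r|T|$. If $\alpha+3\beta<3$, the four terms sum to at most $(2+o(1))|T|$, again a contradiction.

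Thus $\alpha+\lambda\beta\ge(3+4\lambda)/5$ for $\lambda=1/2$ and $\lambda=3$, and hence for all $\lambda$ in between.
\end{proof}

\section{Proof of Theorem \ref{grid}}

By a \emph{one-parameter subgroup} we mean a conjugate, in $PGL_2(\overline{\F}_p)$, of the group of translations or of the group of dilations. It consists of the identity and all the transformations whose set of fixed points is a given set of size one or two. So distinct one-parameter subgroups intersect trivially.

We first cover most of $T_k$ by a few cosets of such subgroups. Theorem \ref{main} then shows that different subgroups use almost disjoint parts of $A$, and of $B$. This splits the problem into point--line problems on disjoint point sets, and their bounds can be added without loss.

The first step rests on the following lemma. Statements of this kind are well known; compare Elekes and Kir\'aly \cite{EK}, Bourgain \cite{B} and Murphy \cite{M}. Write $E(S)$ for the number of solutions of $f_1f_2^{-1}=f_3f_4^{-1}$ in $S$.

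\begin{lemma}\label{coset}
Let $S\subseteq PGL_2(\F_p)$ satisfy $|S|\le p$ and $E(S)\ge|S|^3/L$, where $L\ge2$. Then some left coset of a one-parameter subgroup contains at least $L^{-O(1)}|S|$ elements of $S$.
\end{lemma}

\begin{proof}
Write $X\lesssim Y$ for $X\le L^{O(1)}Y$. An \emph{$M$-approximate group} is a finite symmetric set $\Lambda$ containing the identity, such that $\Lambda^2$ is covered by $M$ left translates of $\Lambda$. For any subgroup $H$ and $j\ge2$, the set $\Lambda^j\cap H$ is then covered by $M^{j-1}$ translates of $\Lambda^2\cap H$. In particular $\Lambda^2\cap H$ is an $M^3$-approximate group. Also, the number $\nu$ of left cosets of $H$ meeting $\Lambda$ satisfies
\begin{equation}\label{cosets}
|\Lambda|\le\nu\,|\Lambda^2\cap H|\le|\Lambda^3|\le M^2|\Lambda|.
\end{equation}

By the non-commutative Balog--Szemer\'edi--Gowers theorem \cite[Theorem 5.4]{T}, the energy hypothesis gives an $L^{O(1)}$-approximate group $\Lambda\subseteq PGL_2(\F_p)$ and an element $g$ with $|\Lambda|\lesssim|S|\lesssim|S\cap g\Lambda|$. It suffices to find a one-parameter subgroup $H$ with $|\Lambda^j\cap H|\gtrsim|\Lambda|$ for some bounded $j$, since then $\nu\lesssim1$ by \eqref{cosets}. This is trivial if $|\Lambda|\lesssim1$. Again by \eqref{cosets}, we are free to replace $\Lambda$ by $\Lambda^2\cap G$ when $G$ has bounded index in $\langle\Lambda\rangle$. So we may assume that $\Lambda\subseteq PSL_2(\F_p)$.

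Helfgott \cite{H} proved that a generating set $X$ of $SL_2(\F_p)$ with $|X|<p^2$ has $|X^3|\gg|X|^{1+\varepsilon}$, for an absolute $\varepsilon>0$. If $\Lambda$ generates $PSL_2(\F_p)$, we apply this to its preimage and get $|\Lambda|\lesssim1$ or $|\Lambda|\gg p^2$. As $|\Lambda|\lesssim p$, both cases give $|\Lambda|\lesssim1$. Otherwise we use Dickson's classification \cite{D}, by which every proper subgroup of $PSL_2(\F_p)$ has a subgroup of index at most $60$ fixing a point of $\Pb^1(\overline{\F}_p)$. After a replacement as above and a conjugation, we may therefore assume that $\Lambda$ consists of affine maps over $\overline{\F}_p$.

If these maps commute, they lie in a one-parameter subgroup. Suppose that they do not. Let $Y$ be the set of their slopes, and let $X$ be the set of $t$ such that translation by $t$ belongs to $\Lambda^4$. Then $X$ contains $0$, and a commutator gives a non-zero element of $X$. By \eqref{cosets}, $|\Lambda|\le|X||Y|$. Translation by any element of $W=X+YX$ belongs to $\Lambda^{10}$, so $|Y|\le|W|\lesssim|X|$. Each line with slope in $Y$ and intercept in $X$ contains $|X|$ points of $X\times W$. Theorem \ref{lewko} gives
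$$|X|^2|Y|\lesssim|X|^2|Y|^{2/3}+|X|^2+|X||Y|+|X|^3|Y|/p.$$
So $|Y|\lesssim1$, or $|X|\lesssim1$ (and then again $|Y|\lesssim1$), or $|X|\gtrsim p$. In each case $|X|\gtrsim|\Lambda|$, and we take $H$ to be the group of translations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grid}]
Put $K=2N/k\ge2$. The hypothesis says that
\begin{equation}\label{small}
\max\{1,N^2/p\}\le N/K^C.
\end{equation}
No implied constant below depends on $C$, which we take sufficiently large. By \eqref{small}, the second part of Theorem \ref{main} applies to $N\times N$ grids with richness $k$ or $2N/K^2$. In particular $|T_k|\ll NK^5$.

\emph{Covering by cosets.} Let $S\subseteq T_k$ have size $N$. By Cauchy--Schwarz,
$$\sum_{f,g\in S}|\{a\in A:f(a),g(a)\in B\}|\ge\frac{(Nk)^2}{N}=\frac{4N^3}{K^2}.$$
Each summand is at most $N$, so at least $2N^2/K^2$ of them are at least $2N/K^2$. For these pairs, $fg^{-1}$ is $(2N/K^2)$-rich with respect to $B\times B$. There are $O(NK^{10})$ such transformations, so $E(S)\gg N^3/K^{14}$ by Cauchy--Schwarz again.

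We can therefore apply Lemma \ref{coset} repeatedly, until fewer than $N$ elements of $T_k$ remain. This gives disjoint sets $S_1,\dots,S_J\subseteq T_k$ and one-parameter subgroups $H_j$ with
$$S_j\subseteq g_jH_j,\qquad |S_j|\ge N/K^{O(1)},\qquad J\le K^{O(1)}.$$
Since $N\le N^4/k^3$, it is enough to bound $n=\sum_j|S_j|$. Put $H_j'=g_jH_jg_j^{-1}$, so that $S_j^{-1}\subseteq g_j^{-1}H_j'$.

\emph{Separating the subgroups.} Let $A_j$ be the set of $a\in A$ such that $f(a)\in B$ for at least $|S_j|/(4K)$ elements $f\in S_j$. Define $B_j\subseteq B$ in the same way, using the condition $f^{-1}(b)\in A$.

Suppose that $H_i\ne H_j$. These groups intersect trivially, so $(f,g)\mapsto fg^{-1}$ is injective on $S_i\times S_j$. Each triple $(a,f,g)\in A\times S_i\times S_j$ with $f(a),g(a)\in B$ thus gives a different incidence, between $(g(a),f(a))$ and $fg^{-1}$. By Theorem \ref{main},
$$|A_i\cap A_j|\le16K^2\,\frac{I(B\times B,S_iS_j^{-1})}{|S_i||S_j|}\le K^{O(1)}\left(N^{4/5}+\frac{N^2}{p}\right).$$
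Let $A^*$ be the union of these intersections over all $i,j$ with $H_i\ne H_j$. By \eqref{small}, $|A^*|\le NK^{O(1)-C/5}\le k/8$. The same argument for the sets $S_j^{-1}$ shows that the union $B^*$ of the sets $B_i\cap B_j$ with $H_i'\ne H_j'$ has size at most $k/8$.

The set $S_j$ has at least $k|S_j|$ incidences with points $(a,b)\in A\times B$. Each of the four conditions $a\notin A_j$, $b\notin B_j$, $a\in A^*$, $b\in B^*$ accounts for at most $k|S_j|/8$ of them. Hence
\begin{equation}\label{retained}
I\big((A_j\setminus A^*)\times(B_j\setminus B^*),S_j\big)\ge k|S_j|/2.
\end{equation}

\emph{Reducing to lines.} For each pair $\tau=(H,H')$ occurring among the $(H_j,H_j')$, let $S_\tau$ be the union of the corresponding sets $S_j$. Let $P_\tau$ be the union of the corresponding products in \eqref{retained}. The sets $S_\tau$ are disjoint, and by the definition of $A^*$ and $B^*$ so are the sets $P_\tau$.

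Every $f\in S_\tau$ conjugates $H$ to $H'$. It therefore sends a chosen fixed point $\xi$ of $H$ to one of the at most two fixed points $\eta$ of $H'$. When $\xi$ and $\eta$ are moved to infinity, the transformations with $f(\xi)=\eta$ become lines, and each loses at most one incidence. So the bound of Theorem \ref{lewko}, applied over $\overline{\F}_p$, holds for $I(P_\tau,S_\tau)$. By H\"older's inequality,
$$\sum_\tau|P_\tau|^{2/3}|S_\tau|^{2/3}\le\Big(\sum_\tau|P_\tau|\Big)^{2/3}\Big(\sum_\tau|S_\tau|^2\Big)^{1/3}\le N^{4/3}n^{2/3}.$$
Summing \eqref{retained} now gives
$$kn\ll\sum_\tau I(P_\tau,S_\tau)\ll N^{4/3}n^{2/3}+N^2+(1+N^2/p)\,n.$$
By \eqref{small} we have $1+N^2/p\le k/K^{C-1}$, so the last term can be absorbed into the left side. We conclude that $n\ll N^4/k^3+N^2/k\ll N^4/k^3$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{circles}]
Take $i\in\F_{p^2}$ with $i^2=-1$. In the coordinates $X=x+iy$ and $Y=x-iy$, the circle has equation $(X-a-ib)(Y-a+ib)=r$. Distinct circles thus become distinct transformations, and we apply Theorem \ref{main} over $\F_{p^2}$.
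\end{proof}

\begin{proof}[Proof of Corollary \ref{expander}]
Let $Q$ be the set in question, which is non-empty. We may assume that $N=|A|\ge4$. The maps $x\mapsto(ax+c)/(x+d)$ with $a,c,d\in A$ and $c\ne ad$ are at least $N^3-N^2$ distinct transformations. Each is $(N-1)$-rich with respect to $A\times Q$. If $N-1<200N|Q|/p$, then $|Q|\gg p$. Otherwise Theorem \ref{main} gives $N^3\ll|Q|^3/N^2+|Q|$, and so $|Q|\gg N^{5/3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{copies}]
We may assume that $|S|\le|A|$. A transformation mapping $S$ into $A$ is $|S|$-rich with respect to $S\times A$. Since $|S|\ge200|S||A|/p$, Theorem \ref{main} bounds the number of these by $O(|A|^3/|S|^2+|A|)$, and the first term dominates.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} J. Bourgain, \emph{A modular Szemer\'edi--Trotter theorem for hyperbolas}, C. R. Math. Acad. Sci. Paris 350 (2012).
\bibitem{BCPZZ} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang and K. Z. Zheng, \emph{Algorithmic list decoding of Reed--Solomon codes up to capacity}, arXiv:2609.08005.
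\bibitem{D} L. E. Dickson, \emph{Linear groups, with an exposition of the Galois field theory}, Teubner, 1901.
\bibitem{EK} G. Elekes and Z. Kir\'aly, \emph{On the combinatorics of projective mappings}, J. Algebraic Combin. 14 (2001).
\bibitem{F} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{H} H. A. Helfgott, \emph{Growth and generation in $SL_2(\mathbb Z/p\mathbb Z)$}, Ann. of Math. 167 (2008).
\bibitem{Ham} Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields}, arXiv:2609.33327.
\bibitem{L} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.
\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.
\bibitem{MPW} A. Mohammadi, T. Pham and A. Warren, \emph{A point-conic incidence bound and applications over $\F_p$}, European J. Combin. 107 (2023).
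\bibitem{M} B. Murphy, \emph{Group action combinatorics}, arXiv:1907.13569.
\bibitem{PS} J. Pach and M. Sharir, \emph{On the number of incidences between points and curves}, Combin. Probab. Comput. 7 (1998).
\bibitem{Ph} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986).
\bibitem{RW} M. Rudnev and J. Wheeler, \emph{Incidence bounds with M\"obius hyperbolae in positive characteristic}, arXiv:2104.10534.
\bibitem{SS} M. Sharir and N. Solomon, \emph{Incidences between points on a variety and planes in $\mathbb R^3$}, arXiv:1603.04823.
\bibitem{SSZ} A. Sheffer, E. Szab\'o and J. Zahl, \emph{Point-curve incidences in the complex plane}, Combinatorica 38 (2018).
\bibitem{SoT} J. Solymosi and G. Tardos, \emph{On the number of $k$-rich transformations}, Proc. 23rd Symposium on Computational Geometry, 2007.
\bibitem{T} T. Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica 28 (2008).
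\bibitem{WW} A. Warren and J. Wheeler, \emph{Incidences of M\"obius transformations in $\F_p$}, arXiv:2107.12286.
\bibitem{Y} H.-H. H. Yu, \emph{Two proofs and a tight Szemer\'edi--Trotter theorem}, arXiv:2610.10649.
\bibitem{Z} Yao Zhi, \emph{M\"obius expansion and pointwise energy transfer over arbitrary fields}, arXiv:2611.26661.
\end{thebibliography}

\end{document}
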